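\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\d{\mathrm{d}}\def\e{\mathrm{e}}
\def\R{\mathbb{R}}\def\E{\mathscr{E}}\def\CC{\mathscr{C}}\def\DD{\mathscr{D}}
\def\one{\mathbf{1}}\def\Var{\mathrm{Var}}
\def\Tt{$(\mathrm{T}_\theta)$}\def\Lt{$(\mathrm{L}_\theta)$}

\title{\bf Symmetry and functional inequalities for time-changed L\'evy processes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal A$ generate a non-degenerate symmetric L\'evy process on $\R^d$. We determine when $a(x)\mathcal A+b(x)\cdot\nabla$ is symmetric. We then give necessary and sufficient conditions for the Poincar\'e, super-Poincar\'e, logarithmic Sobolev, Nash and Orlicz--Poincar\'e inequalities of $a(x)\mathcal A$. Each criterion consists of a tail condition, on the level sets of the potential kernel, and a local energy condition. The local condition is redundant exactly when points have positive capacity. For stable processes, of any index and in any dimension, it only has to be checked on cubes. This extends the criteria of Huang and Wang, which concern $\alpha$-stable processes with $d=1$ and $1<\alpha<2$.
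\end{abstract}

\section{Introduction and main results}

The speed at which a reversible Markov process approaches equilibrium is governed by inequalities between its Dirichlet form and its reversible measure; see \cite{Chen,FYW}. For diffusions on the line, the standard inequalities can all be decided by integral tests. These descend from Muckenhoupt's theorem \cite{Mu}, include the logarithmic Sobolev criterion of \cite{BG}, and are collected in \cite[Table 5.1]{Chen}.

Much less is known for jump processes. Sufficient conditions for time-changed stable processes were found in \cite{CW,WZ}. For $d=1$ and $\alpha\in(1,2)$, T.~Wang \cite{W23} characterized the Poincar\'e inequality. In the same range, Huang and Wang \cite{HW} characterized the logarithmic Sobolev, Nash, super-Poincar\'e, interpolation and Orlicz--Poincar\'e inequalities. Their proof uses the explicit Green function of the stable process killed on an interval, together with pointwise recurrence. For other pointwise recurrent L\'evy processes, \cite{W21} gives a sufficient condition for the Poincar\'e inequality, and bounds for a Dirichlet eigenvalue, under a growth assumption on the exponent. That argument uses monotonicity of the potential kernel.

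In this paper we obtain criteria for all non-degenerate symmetric L\'evy processes in all dimensions, with no scaling, monotonicity or pointwise recurrence. Let $X$ be a symmetric L\'evy process on $\R^d$, with L\'evy measure $J$, exponent
\[
\psi(\xi)=\xi\cdot\Sigma\xi+\int(1-\cos\xi\cdot z)\,J(\d z),
\]
and generator
\[
\mathcal Af(x)=\operatorname{tr}(\Sigma\nabla^2f(x))+\frac12\int\big(f(x+z)+f(x-z)-2f(x)\big)J(\d z).
\]
Let $a:\R^d\to(0,\infty)$ and $b:\R^d\to\R^d$ be Borel, and put $\mathcal L=a\mathcal A+b\cdot\nabla$. We begin with symmetry. The next result is \cite[Theorem 1.1]{HW} when $\mathcal A=\Delta^{\alpha/2}$, $d=1$, the coefficients are regular and $\mu$ is absolutely continuous.

\begin{theorem}\label{t:sym}
Suppose that the support of $J$ generates a dense subgroup of $\R^d$. Let $\mu\ne0$ be a Radon measure with $a,|b|\in L^1_{\rm loc}(\mu)$. Then $\mu(g\mathcal Lf)=\mu(f\mathcal Lg)$ for all $f,g\in C_c^\infty(\R^d)$ if and only if $\mu(\d x)=c\,a(x)^{-1}\d x$ for some $c>0$ and $b=0$ a.e.
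\end{theorem}

From now on $b=0$, and $\mu(\d x)=a(x)^{-1}\d x$ is a probability measure. The operator $a\mathcal A$ generates the time change $Y$ of $X$ by the inverse of $t\mapsto\int_0^ta(X_s)^{-1}\d s$. We make no assumption on $J$ other than the non-degeneracy condition
\begin{equation}\tag{A}\label{A}
\inf_{|\xi|\ge1}\psi(\xi)>0.
\end{equation}
For recurrent $X$, this condition is necessary for the Poincar\'e inequality (Remark \ref{r:A}). Set
\[
\E(f,g)=(2\pi)^{-d}\int\psi\,\hat f\,\overline{\hat g}\,\d\xi,\qquad \E(f)=\E(f,f).
\]
Let $\DD$ be the set of real continuous $f\in L^2(\d x)$ that vanish at infinity and have $\E(f)<\infty$. Let $\CC=\R+\DD$, and extend $\E$ to $\CC$ by ignoring constants. All inequalities below are required for $f\in\CC$. If $X$ is recurrent, then $\CC$ is dense in the domain of the Dirichlet form of $Y$ \cite[Section 5.2]{CF}, so they extend to that domain. If $X$ is transient, our convention adjoins the constants to the domain.

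Write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. By a Young function we mean a convex $\Phi:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. Its gauge norm is $\|g\|_\Phi=\inf\{k>0:\mu(\Phi(|g|/k))\le1\}$. We study the inequalities
\begin{align}
\Var_\mu(f)&\le C\E(f),\label{PI}\\
\mu(f^2)&\le r\E(f)+\beta(r)\mu(|f|)^2\quad(r>0),\label{SPI}\\
\mathrm{Ent}_\mu(f^2)&\le C\E(f),\label{LSI}\\
\|f\|_2^2-\|f\|_p^2&\le C(2-p)^\kappa\E(f)\quad(1\le p<2),\label{INT}\\
\|f-\mu(f)\|_2^{2+4/\epsilon}&\le C\E(f)\|f\|_1^{4/\epsilon},\label{NASH}\\
\|(f-\mu(f))^2\|_\Phi&\le C\E(f).\label{OP}
\end{align}
Here $\kappa\in(0,1]$ and $\epsilon>0$ are given, while the constant $C$ and the function $\beta:(0,\infty)\to(0,\infty)$ are unspecified.

The criteria involve a smoothed {\bf potential kernel} $h$ and the {\bf local energy} $I$ of a finite measure $\nu$:
\[
h(x)=1+\frac1{(2\pi)^{d}}\int\frac{1-\cos x\cdot\xi}{\psi(\xi)}\,\e^{-|\xi|^2}\d\xi,
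\qquad I(\nu)=\frac1{(2\pi)^{d}}\int\frac{|\hat\nu(\xi)|^2}{1+\psi(\xi)}\,\d\xi .
\]
We abbreviate $I(A)=I(\one_A\mu)$. Call $\theta:(0,1]\to(0,\infty)$ a {\bf rate function} if $\theta(s)$ and $s/\theta(s)$ are non-decreasing. Consider the two conditions
\begin{gather}
\sup_{r>0}\frac{r\,\mu(h>r)}{\theta(\mu(h>r))}<\infty,\tag{T$_\theta$}\\
\sup_{A}\frac{I(A)}{\mu(A)\,\theta(\mu(A))}<\infty,\tag{L$_\theta$}
\end{gather}
where $A$ runs over the Borel sets and null sets are omitted in both suprema. Our main result is the following.

\begin{theorem}\label{t:main}
Assume \eqref{A}. Each inequality in the table holds if and only if \Tt\ and \Lt\ hold for the rate function shown.
\[
\begin{array}{|l|c|}\hline
\text{Inequality}&\theta(s)\\\hline
\text{Poincar\'e \eqref{PI}}&1\\\hline
\text{Super-Poincar\'e \eqref{SPI}}&\text{some $\theta$ with }\theta(0+)=0\\\hline
\text{Logarithmic Sobolev \eqref{LSI}}&\log^{-1}(\e/s)\\\hline
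\text{Interpolation \eqref{INT}}&\log^{-\kappa}(\e/s)\\\hline
\text{Nash \eqref{NASH}},\ \epsilon>2&s^{2/\epsilon}\\\hline
\text{Orlicz--Poincar\'e \eqref{OP}}&s\,\Phi^{-1}(1/s)\\\hline
\end{array}
\]
In the second row, the tail condition says that $r\mu(h>r)\to0$ as $r\to\infty$.
\end{theorem}

Theorem \ref{t:rate} also identifies the function $\beta$ in \eqref{SPI}. The criteria of \cite{HW,W23} contain no local condition. To explain this, recall that points have positive capacity for $X$ exactly when
\begin{equation}\tag{P}\label{P}
\int_{\R^d}\frac{\d\xi}{1+\psi(\xi)}<\infty ,
\end{equation}
which forces $d=1$. Below, $\asymp$ means comparable up to positive constants, and dyadic cubes are half-open and have side at most $1$.

\begin{theorem}[The local condition]\label{t:local}
Assume \eqref{A}.
\begin{itemize}
\item[\rm(1)] If \eqref{P} holds, then \Lt\ holds for every $\theta$ and every $a$. If \eqref{P} fails and $a$ is continuous, there is a continuous $\tilde a$ whose measure $\tilde\mu$ satisfies $\tilde\mu(|x|>n)=\mu(|x|>n)$ for all integers $n\ge0$ but violates \Lt\ for every $\theta$.
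\item[\rm(2)] If $\psi(\xi)\asymp\Psi(|\xi|)$ on $\{|\xi|\ge1\}$ for an unbounded non-decreasing $\Psi$, then it suffices to check \Lt\ on dyadic cubes.
\item[\rm(3)] Suppose $\inf a>0$. Then \Lt\ holds with $\theta=1$. If $\psi(\xi)\to\infty$ as $|\xi|\to\infty$, it holds for some $\theta$ with $\theta(0+)=0$. If $\psi(\xi)\ge c|\xi|^\gamma$ on $\{|\xi|\ge1\}$ with $0<\gamma<d$, it holds with $\theta(s)=s^{\gamma/d}$.
\end{itemize}
\end{theorem}

In particular, for every $X$ satisfying \eqref{A} and every $a$ bounded below, the Poincar\'e inequality is equivalent to $\sup_rr\mu(h>r)<\infty$. For stable processes we get explicit criteria in the whole range.

\begin{corollary}[Stable processes]\label{c:stable}
Let $\psi(\xi)\asymp|\xi|^\alpha$ with $0<\alpha\le2$ and $d\ge1$, and put $t(r)=\mu(|x|>r)$. Then \Tt\ and \Lt\ take the following form, where $Q$ runs over the dyadic cubes.
\[
\renewcommand{\arraystretch}{2.1}
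\begin{array}{|c|c|c|}\hline
&(\mathrm T_\theta)&(\mathrm L_\theta)\\\hline
\alpha>d&\displaystyle\sup_{r\ge1}\frac{r^{\alpha-1}t(r)}{\theta(t(r))}<\infty&\text{always holds}\\\hline
\alpha=d&\displaystyle\sup_{r\ge2}\frac{t(r)\log r}{\theta(t(r))}<\infty&\displaystyle\iint_{Q\times Q}\log\frac{2d}{|x-y|}\,\d\mu\,\d\mu\le C\mu(Q)\theta(\mu(Q))\\\hline
\alpha<d&\text{always holds}&\displaystyle\iint_{Q\times Q}|x-y|^{\alpha-d}\,\d\mu\,\d\mu\le C\mu(Q)\theta(\mu(Q))\\\hline
\end{array}
\]
\end{corollary}

The first row contains the criteria of \cite{HW,W23}. The second covers the Cauchy process and planar Brownian motion, where both conditions are needed. The third is of a classical type: for $\theta=1$ it is the condition of Kerman and Sawyer \cite{KS}.

The Nash criterion of \cite{HW} is restricted to $\epsilon>2$. The next theorem settles the remaining exponents in that setting.

\begin{theorem}[Nash inequality for $\epsilon\le2$]\label{t:nash}
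The inequality \eqref{NASH} never holds with $\epsilon<2$. If $d=1$ and $\psi\asymp|\xi|^\alpha$ with $1<\alpha\le2$, it holds with $\epsilon=2$ if and only if there is $\ell>0$ such that for all $x\ge0$,
\begin{equation}\label{half}
\mu((x+\ell,\infty))\le\tfrac12\mu((x,\infty)),\qquad\mu((-\infty,-x-\ell))\le\tfrac12\mu((-\infty,-x)).
\end{equation}
\end{theorem}

Under \eqref{P} there is also an exact analogue of Muckenhoupt's theorem. Let
\[
H(x)=\frac1\pi\int_0^\infty\frac{1-\cos x\xi}{\psi(\xi)}\,\d\xi .
\]
Then $H-h$ is bounded, so $H$ may replace $h$ in \Tt.

\begin{theorem}[Optimal constants]\label{t:sharp}
Assume \eqref{A} and \eqref{P}, and let $\nu$ be any Borel measure on $\R$. Let $B$ be the least constant such that $\nu(f^2)\le B\E(f)$ for all $f\in\CC$ with $f(0)=0$. Then
\[
\delta\le B\le8\delta,\qquad\text{where }\ \delta=\sup_{r>0}r\,\nu(H>r).
\]
Neither constant can be improved over this class of pairs $(\psi,\nu)$.
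\end{theorem}

We give two examples, which are verified in Section \ref{s:local}.

\begin{example}\label{e:cauchy}
Let $\alpha=d\in\{1,2\}$ and $a(x)\asymp(1+|x|)^d\log^\gamma(\e+|x|)$ with $\gamma>1$. Then \eqref{PI} holds if and only if $\gamma\ge2$. Each of \eqref{SPI}, \eqref{LSI} and \eqref{INT} holds if and only if $\gamma>2$. For $\epsilon>2$, \eqref{NASH} holds if and only if $\gamma\ge2+2/(\epsilon-2)$.
\end{example}

\begin{example}\label{e:cubes}
Let $d=2$, $\psi(\xi)=\xi_1^2+1-\e^{-|\xi|^2}$, and let $a^{-1}$ be proportional to $\e^{-|x|^2}+x_2^{-1/4}\one_{(0,1)^2}(x)$. With $\theta=1$, \Tt\ holds and \Lt\ holds on dyadic cubes, but \eqref{PI} fails.
\end{example}

So the hypothesis of Theorem \ref{t:local}(2) cannot be dropped. Outside the cases covered by Theorem \ref{t:local}, we do not have a more explicit form of \Lt.

\begin{remark}
Several ingredients of the proofs are known. The passage from capacity bounds to functional inequalities by truncation is due to Maz'ya \cite{Ma}; see \cite{BCR} for \eqref{SPI} and \eqref{INT}. Testing on cubes and its dyadic proof come from \cite{KS,ARSW}. Splitting into low and high frequencies is standard in the counting of bound states; see for instance \cite{BFG}. On recurrent networks, level sets of the potential kernel are used in \cite{BE}, and Hardy weights are built from that kernel in \cite{HKP}. The upper bound in Theorem \ref{t:sharp} follows the argument of \cite{W21}. The point of this paper is that, for every $\psi$, the low frequencies are controlled from both sides by the single function $h$. No information on the shape of a Green function is needed.
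\end{remark}

Section \ref{s:sym} treats symmetry, and Section \ref{s:est} contains the basic estimates. In Section \ref{s:orlicz} we prove the Orlicz--Poincar\'e criterion and Theorem \ref{t:sharp}. Section \ref{s:spi} deals with the super-Poincar\'e inequality. Theorems \ref{t:main} and \ref{t:nash} are proved in Section \ref{s:proofs}, and Section \ref{s:local} is devoted to the local condition.

\section{Symmetry for L\'evy-type operators}\label{s:sym}

\begin{proof}[Proof of Theorem \ref{t:sym}]
Sufficiency follows from the symmetry of $\mathcal A$ in $L^2(\d x)$. Conversely, suppose that $\mathcal L$ is symmetric, and let $m=a\mu$. Off the support of $f$ we have $\mathcal Lf(x)=a(x)\int f(x+z)J(\d z)$. Taking $f$ and $g$ with disjoint supports, we see that the Radon measure $m(\d x)J(\d y-x)$ on $\{x\ne y\}$ is symmetric in $(x,y)$. Integrate $f(x)\chi(y-x)$ against it, where $f\in C_c(\R^d)$ and $\chi\in C_c(\R^d\setminus\{0\})$. Since $J$ is even,
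\[
m(f)\int\chi\,\d J=\int\chi(z)\Big(\int f(x-z)\,m(\d x)\Big)J(\d z).
\]
The inner integral is continuous in $z$, so it equals $m(f)$ on the support of $J$. Thus $m$ is invariant under translation by the closed group which this support generates, and that group is $\R^d$. Hence $m=c\,\d x$.

It follows that $a\mathcal A$ is symmetric, and so $\mu(g\,b\cdot\nabla f)=\mu(f\,b\cdot\nabla g)$. Taking $g=1$ near the support of $f$ gives $\mu(b\cdot\nabla f)=0$ for every $f\in C_c^\infty$. Applying this to $fg$ gives $\mu(g\,b\cdot\nabla f)=-\mu(f\,b\cdot\nabla g)$. Therefore $\mu(g\,b\cdot\nabla f)=0$. Choosing $f=x_i$ near the support of $g$ shows that $b_i=0$ a.e.
\end{proof}

\section{Estimates for the potential kernel and the local energy}\label{s:est}

In this section the constants depend only on $\psi$. Since $\sqrt\psi$ is subadditive, $\psi(n\xi)\le n^2\psi(\xi)$ for integers $n$. Hence \eqref{A} gives
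\begin{equation}\label{psi}
c(1\wedge|\xi|^2)\le\psi(\xi)\le C(1+|\xi|^2).
\end{equation}
In particular $h$ is continuous and $1\le h(x)\le C(1+|x|^2)$. By Plancherel's theorem,
\begin{equation}\label{markov}
\E(f,g)=\lim_{t\downarrow0}\frac1{2t}\,\mathbb E\int\big(f(x+X_t)-f(x)\big)\big(g(x+X_t)-g(x)\big)\,\d x .
\end{equation}
For $f=g\in L^2(\d x)$ the limit is increasing, and the formula holds whether or not $\E(f)$ is finite. So $\CC$ is stable under composition with Lipschitz functions, and pointwise inequalities between increments give inequalities between energies.

Let $\rho(x)=(4\pi)^{-d/2}\e^{-|x|^2/4}$, so that $\hat\rho(\xi)=\e^{-|\xi|^2}$. Write $\rho(f)=\int f\rho\,\d x$, and put
\[
N(f)^2=\E(f)+\rho(f^2),\qquad \E_1(f)=\E(f)+\|f\|_{L^2(\d x)}^2 .
\]
Note that $N(|f|)\le N(f)$, and that $N(f)^2\le\E_1(f)$ on $\DD$.

\subsection{Low and high frequencies}

\begin{lemma}\label{l:split}
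Let $f\in\CC$ and let $\nu$ be a finite measure. Then
\begin{itemize}
\item[\rm(1)] $N(f-\rho(f))^2\le C\E(f)$;
\item[\rm(2)] $|f*\rho(x)|^2\le2h(x)N(f)^2$ for all $x$;
\item[\rm(3)] $I(\nu)=\sup\{\nu(g)^2:g\in\DD,\ g\ge0,\ \E_1(g)\le1\}$;
\item[\rm(4)] $\nu(f-f*\rho)^2\le CI(\nu)\E(f)$ if $I(\nu)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1), (2) and (4), $\hat f$ denotes the transform of the component of $f$ in $\DD$.

(1) We have $\rho(x)\rho(y)\le\e^{-|x-y|^2/8}$. So the variance of $f$ under $\rho$ is at most
\[
\iint(f(x+z)-f(x))^2\e^{-|z|^2/8}\,\d x\,\d z=C\int(1-\e^{-2|\xi|^2})|\hat f|^2\,\d\xi\le C\E(f).
\]

(2) We have $f*\rho(x)-\rho(f)=(2\pi)^{-d}\int(\e^{ix\cdot\xi}-1)\e^{-|\xi|^2}\hat f\,\d\xi$. By Cauchy--Schwarz, its square is at most $2(h(x)-1)\E(f)$. Hence $|f*\rho(x)|^2\le(2h(x)-1)(\E(f)+\rho(f)^2)$.

(3) For $g\in\DD$ we have $\nu(g)=\lim_{t\downarrow0}(2\pi)^{-d}\int\hat g\,\overline{\hat\nu}\,\e^{-t|\xi|^2}\d\xi$, so $\nu(g)^2\le I(\nu)\E_1(g)$. Conversely, define $g_t\in\DD$ by $\hat g_t=\hat\nu\,\e^{-t|\xi|^2}/(1+\psi)$. Then $\E_1(g_t)\le\nu(g_t)$, and $\nu(g_t)\uparrow I(\nu)$ as $t\downarrow0$. Finally, replacing $g$ by $|g|$ does not increase $\E_1$.

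(4) The function $g=f-f*\rho$ lies in $\DD$. By \eqref{psi}, $(1+\psi)(1-\e^{-|\xi|^2})^2\le C\psi$. Hence $\E_1(g)\le C\E(f)$, and (3) applies.
\end{proof}

The next lemma supplies the test functions. It takes the place of the Green function estimates of \cite{HW}.

\begin{lemma}\label{l:test}
For each $r>0$ there are $f_n\in\CC$ with $0\le f_n\uparrow h\wedge r$ and $\E(f_n)\le r$. Under \eqref{P}, the same holds with $H$ in place of $h$.
\end{lemma}

\begin{proof}
For $\lambda>0$ let $v(x)=\int_0^\infty\e^{-\lambda t}\,\mathbb E\rho(x+X_t)\,\d t$, so that $\hat v=\hat\rho/(\lambda+\psi)$. Then $v\in\DD$ and $0\le v\le v(0)$. Moreover
\begin{equation}\label{res}
\E(v,g)+\lambda\int vg\,\d x=\rho(g),\qquad g\in\DD .
\end{equation}
As $\lambda\downarrow0$, the function $1+v(0)-v$ increases to $h$. Put $F(t)=(1+v(0)-t)\wedge r$ and $G(t)=F(0)-F(t)$. The function $G$ is non-decreasing and $1$-Lipschitz, so
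\[
(G(s)-G(t))^2\le(s-t)(G(s)-G(t)).
\]
Also $G(0)=0$, so $G(v)\in\DD$, and $0\le G(v)\le r$. By \eqref{markov} and \eqref{res},
\[
\E(F(v))=\E(G(v))\le\E(v,G(v))\le\rho(G(v))\le r .
\]
Take $f_n=F(v)$ with $\lambda=1/n$.

Under \eqref{P}, every $g\in\DD$ has an integrable transform. The resolvent density $v=u_\lambda\ge0$, with $\hat u_\lambda=1/(\lambda+\psi)$, lies in $\DD$ and satisfies \eqref{res} with $g(0)$ on the right. Also $u_\lambda(0)-u_\lambda\uparrow H$. The same argument applies with $F(t)=(v(0)-t)\wedge r$.
\end{proof}

\subsection{The profile}

For $0<s\le1$ define $\Theta(s)=T(s)+L(s)$, where
\[
T(s)=\sup_{r>0}\,r\,(s\wedge\mu(h>r)),\qquad L(s)=\sup_{\mu(A)>0}(s\wedge\mu(A))\frac{I(A)}{\mu(A)^2}.
\]
The functions $T(s)$ and $L(s)$ are non-decreasing, and $T(s)/s$ and $L(s)/s$ are non-increasing. Since $T(s)\ge s$, the function $\Theta$ is either identically infinite or a rate function. For any rate function $\theta$ and $m\in(0,1]$ we have $\sup_s(s\wedge m)/\theta(s)=m/\theta(m)$. Therefore
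\begin{equation}\label{equiv}
\text{\Tt\ and \Lt\ hold}\iff\sup_{0<s\le1}\Theta(s)/\theta(s)<\infty .
\end{equation}
Moreover, $T(0+)=0$ if and only if $r\mu(h>r)\to0$. This follows from the inequalities $r\mu(h>r)\le T(\mu(h>r))$ and $T(s)\le Rs+\sup_{r\ge R}r\mu(h>r)$, valid for all $R>0$.

\begin{prop}\label{p:key}
{\rm(1)} Suppose $\Theta<\infty$. For $f\in\CC$ put $m_k=\mu(|f|\ge2^k)$. Then
\begin{equation}\label{strong}
\sum_{k\in\mathbb Z:\ m_k>0}\frac{4^km_k}{\Theta(m_k)}\le CN(f)^2 .
\end{equation}
{\rm(2)} For $0<s\le1$,
\begin{equation}\label{lower}
\Theta(s)\le C\sup\frac{\mu(gf)^2}{\mu(g)},
\end{equation}
where the supremum is over $0\le f\in\CC$ with $N(f)\le1$, and Borel $g$ with $0\le g\le1$ and $0<\mu(g)\le s$.
\end{prop}

\begin{proof}
(1) We first show that if $0\le f\in\CC$ and $s=\mu(f\ge1)>0$, then
\begin{equation}\label{weak}
s\le C\Theta(s)N(f)^2 .
\end{equation}
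Split $\{f\ge1\}$ into the part $A_1$ where $f*\rho\ge1/2$ and the remainder $A_2$. One of the two has measure at least $s/2$.

Suppose it is $A_1$. By Lemma \ref{l:split}(2), $h>r:=1/(9N(f)^2)$ on $A_1$. Hence $T(s)\ge rs/2$, which gives \eqref{weak}. Suppose it is $A_2$. There $f-f*\rho>1/2$, so Lemma \ref{l:split}(4) gives
\[
\mu(A_2)^2/4\le CI(A_2)\E(f)\le C\mu(A_2)L(s)\E(f),
\]
and \eqref{weak} follows again.

For general $f$, let $f_k=(|f|-2^{k-1})_+\wedge2^{k-1}$. Then $\{2^{1-k}f_k\ge1\}=\{|f|\ge2^k\}$, so \eqref{weak} yields $4^km_k/\Theta(m_k)\le CN(f_k)^2$. We have $\sum_kf_k^2\le f^2$ and $\sum_k(f_k(x)-f_k(y))^2\le(f(x)-f(y))^2$. By \eqref{markov}, $\sum_kN(f_k)^2\le N(f)^2$. This proves \eqref{strong}.

(2) Denote the supremum by $S$. For a set $A$ of positive measure, let $t=s\wedge\mu(A)$ and $g=t\one_A/\mu(A)$. Lemma \ref{l:split}(3) gives $S\ge tI(A)/\mu(A)^2$. Thus $S\ge L(s)$.

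Now take $A=\{h>r\}$ and the functions $f_n$ of Lemma \ref{l:test}. Since $f_n^2\le rh$, we have $N(f_n)^2\le r(1+\rho(h))=Cr$. Also $\mu(gf_n)\to tr$. Hence $S\ge tr/C$, and so $S\ge T(s)/C$.
\end{proof}

\begin{remark}\label{r:A}
Suppose that $X$ is recurrent and \eqref{A} fails. Then $\psi(\xi_n)\to0$ along a sequence with $|\xi_n|\to\infty$; if $\psi$ has a non-zero root, take its multiples. Apply \eqref{PI} to the real and imaginary parts of $\chi(x)\e^{i\xi_n\cdot x}$, where $\chi\in C_c^\infty$. The Riemann--Lebesgue lemma and the bound $\psi(\xi+\xi_n)\le2\psi(\xi)+2\psi(\xi_n)$ give $\mu(\chi^2)\le2C\E(\chi)$. This is impossible, because recurrence provides $\chi_k\to1$ a.e.\ with $\E(\chi_k)\to0$.
\end{remark}

\section{Orlicz--Poincar\'e inequality}\label{s:orlicz}

From now on constants may also depend on $\mu$ and on the inequality under consideration. By Chebyshev's inequality, $\{|f|>MN(f)\}$ has $\rho$-measure at most $M^{-2}$. As $\mu$ is absolutely continuous, for each $\eta>0$ there is $M_\eta$ such that
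\begin{equation}\label{quant}
\mu\big(|f|>M_\eta N(f)\big)\le\eta,\qquad f\in\CC .
\end{equation}

For a Young function $\Phi$, put $\theta_\Phi(s)=s\Phi^{-1}(1/s)$. This is a rate function, because $\Phi^{-1}$ is increasing and concave. We have $\|\one_A\|_\Phi=\mu(A)/\theta_\Phi(\mu(A))$. If $0\le g\le1$ and $\mu(g)>0$, Jensen's inequality for the probability measure $g\mu/\mu(g)$ gives
\begin{equation}\label{jensen}
\mu(gf^2)\le\theta_\Phi(\mu(g))\,\|f^2\|_\Phi .
\end{equation}

\begin{theorem}\label{t:orlicz}
Let $B_\Phi$ be the least constant such that $\|f^2\|_\Phi\le B_\Phi N(f)^2$ on $\CC$. Then $B_\Phi\asymp\sup_s\Theta(s)/\theta_\Phi(s)$, with constants depending only on $\psi$. The inequality \eqref{OP} holds if and only if $B_\Phi<\infty$.
\end{theorem}

\begin{proof}
Since $f^2\le\sum_k4^{k+1}\one_{\{|f|\ge2^k\}}$, the bound \eqref{strong} gives
\[
\|f^2\|_\Phi\le4\sum_{k:\ m_k>0}\frac{4^km_k}{\theta_\Phi(m_k)}\le CN(f)^2\sup_s\frac{\Theta(s)}{\theta_\Phi(s)} .
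\]
Conversely, for $f$ and $g$ as in \eqref{lower}, \eqref{jensen} gives $\mu(gf)^2/\mu(g)\le\mu(gf^2)\le\theta_\Phi(s)B_\Phi$. This proves the first assertion.

Let $B_\Phi<\infty$ and $f_0=f-\rho(f)$. Then $(f-\mu(f))^2\le2f_0^2+2\mu(f_0^2)$. By \eqref{jensen} with $g=1$, and then Lemma \ref{l:split}(1),
\[
\|(f-\mu(f))^2\|_\Phi\le4\|f_0^2\|_\Phi\le CB_\Phi\E(f).
\]

Now assume \eqref{OP}. By \eqref{jensen}, $\Var_\mu(f)\le C\E(f)$. By \eqref{quant} and Chebyshev's inequality, there is a point at which both $|f|\le M_{1/4}N(f)$ and $|f-\mu(f)|\le2\Var_\mu(f)^{1/2}$. So $|\mu(f)|\le CN(f)$. Together with \eqref{OP}, this gives $\|f^2\|_\Phi\le CN(f)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
The functions of Lemma \ref{l:test} vanish at $0$ and increase to $H\wedge r$. So $r^2\nu(H>r)\le Br$, that is, $\delta\le B$.

For the upper bound, assume $\delta<\infty$. Under \eqref{P} we have $u_\lambda(x)=u_\lambda(0)\,\mathbb E_x\e^{-\lambda\tau_0}$, where $\tau_0$ is the hitting time of $0$ \cite[Section II.5]{Be}. The strong Markov property gives $u_\lambda(x+y)u_\lambda(0)\ge u_\lambda(x)u_\lambda(y)$. Hence $u_\lambda(0)-u_\lambda$ is subadditive, and so is its limit $H$. As $H$ is even,
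\[
H(x)+H(y)-H(x-y)\le2\,\big(H(x)\wedge H(y)\big).
\]

Let $f\in\CC$ with $f(0)=0$. We may assume $f\ge0$. Let $K\subset\R\setminus\{0\}$ be compact. Since $H$ is positive and continuous on $K$, the measure $\omega=f\one_K\nu$ is finite. Put $Z=\omega(f)=\nu(f^2\one_K)$. Write $f(x)=(2\pi)^{-1}\int(\e^{ix\xi}-1)\hat f\,\d\xi$ and apply Cauchy--Schwarz:
\[
Z^2\le\E(f)\iint\big(H(x)+H(y)-H(x-y)\big)\,\d\omega\,\d\omega\le2\E(f)\int_0^\infty\omega(H>r)^2\,\d r .
\]
From $\nu(H>u)\le\delta/u$ we obtain $\int_{\{H>r\}}H^{1/2}\d\nu\le2\delta r^{-1/2}$. So, again by Cauchy--Schwarz,
\[
\int_0^\infty\omega(H>r)^2\,\d r\le\int_0^\infty2\delta r^{-1/2}\int_{K\cap\{H>r\}}f^2H^{-1/2}\,\d\nu\,\d r=4\delta Z .
\]
Thus $Z\le8\delta\E(f)$. Letting $K$ exhaust $\R\setminus\{0\}$ gives $B\le8\delta$.

For optimality take $\psi=\xi^2$, so that $H(x)=|x|/2$. If $\nu$ consists of unit masses at $\pm1$, then $B=\delta=1$. If $\nu(\d x)=x^{-2}\one_{\{x>0\}}\d x$, then $\delta=1/2$, and $B=4$ by Hardy's inequality.
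\end{proof}

\section{Super-Poincar\'e inequality}\label{s:spi}

The remaining necessity statements all follow from one lemma on functions with small support.

\begin{lemma}\label{l:FK}
Let $s_0\in(0,1)$, and let $\varphi:(0,s_0]\to[0,\infty)$ be non-decreasing. Suppose that
\begin{equation}\label{FK}
\mu(f^2)\le\varphi(s)\E(f)\quad\text{whenever $f\in\CC$ and }\mu(f\ne0)\le s\le s_0 .
\end{equation}
Then, for $s\le s_0$,
\begin{equation}\label{FKsum}
\Theta(s)^{1/2}\le Cs^{1/2}+C\sum_{k\ge0:\ 2^ks\le s_0}2^{-k/2}\varphi(2^ks)^{1/2}.
\end{equation}
In particular, $\varphi(0+)=0$ implies $\Theta(0+)=0$. Also, $\varphi\le C\theta$ implies $\Theta\le C'\theta$ for every rate function $\theta$ such that, for some $\gamma<1$,
\begin{equation}\label{reg}
\theta(2^ks)\le C2^{\gamma k}\theta(s)\qquad(k\ge0,\ 2^ks\le1).
\end{equation}
\end{lemma}

\begin{proof}
Take $f$ and $g$ as in \eqref{lower}. Let $q(u)=\inf\{y\ge0:\mu(f>y)\le u\}$, so that $\mu(f>q(u))\le u\le\mu(f\ge q(u))$. By \eqref{FK},
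\begin{equation}\label{trunc}
\mu\big((f-q(u))_+^2\big)\le\varphi(u),\qquad u\le s_0 .
\end{equation}
Since $f\le(f-q(s))_++q(s)$, we get
\[
\mu(gf)/\mu(g)^{1/2}\le\varphi(s)^{1/2}+s^{1/2}q(s).
\]
Let $n$ be the largest integer with $2^ns\le s_0$. By \eqref{quant}, $q(2^ns)\le q(s_0/2)\le C$. For $1\le k\le n$, \eqref{trunc} gives
\[
2^{k-1}s\,\big(q(2^{k-1}s)-q(2^ks)\big)^2\le\varphi(2^ks).
\]
Summing these increments bounds $q(s)$, and \eqref{FKsum} follows from \eqref{lower}. The first consequence follows by dominated convergence. The second follows by summing a geometric series, using $s\le\theta(s)/\theta(1)$ and $\Theta(1)\le\Theta(s_0)/s_0$.
\end{proof}

\begin{theorem}\label{t:rate}
If \Tt\ and \Lt\ hold, then
\begin{equation}\label{rate}
\mu(f^2)\le C\theta(s)\E(f)+Cs^{-1}\mu(|f|)^2,\qquad0<s\le1,\ f\in\CC .
\end{equation}
The converse is true when $\theta$ satisfies \eqref{reg}. Moreover, \eqref{SPI} holds for some $\beta$ if and only if $\Theta(0+)=0$.
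\end{theorem}

\begin{proof}
We have $\mu(f^2)\le4\sum_k4^km_k$. By \eqref{strong}, the terms with $m_k\le s$ contribute at most $C\Theta(s)N(f)^2$. If $m_k>s$, then $2^k\le\mu(|f|)/s$ and $4^km_k\le2^k\mu(|f|)$. So these terms contribute at most $8\mu(|f|)^2/s$.

Theorem \ref{t:orlicz} with $\Phi(x)=x$ and Lemma \ref{l:split}(1) give $\|f-\rho(f)\|_2^2\le C\E(f)$. Hence $|\rho(f)|\le\mu(|f|)+C\E(f)^{1/2}$, and so $N(f)^2\le C\E(f)+C\mu(|f|)^2$. Since $\Theta(s)\le C\theta(s)\le C\theta(1)/s$, we obtain \eqref{rate}. Taking $\theta=\Theta$ shows that $\Theta(0+)=0$ implies \eqref{SPI}.

For the converses, note that $\mu(|f|)^2\le t\mu(f^2)$ when $\mu(f\ne0)\le t$. If \eqref{rate} holds with $C\ge1$, choose $s=2Ct$. This gives \eqref{FK} with $\varphi(t)=2C\theta(2Ct)\le4C^2\theta(t)$ for $t\le1/(2C)$. If \eqref{SPI} holds, we get \eqref{FK} for small $t$ with
\[
\varphi(t)=2\inf\{r>0:\beta(r)\le1/(2t)\},
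\]
and $\varphi(0+)=0$. In both cases Lemma \ref{l:FK} finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:nash}}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:main}]
We use \eqref{equiv} throughout. Theorem \ref{t:orlicz} settles \eqref{OP}, and also \eqref{PI}, which is the case $\Phi(x)=x$. Theorem \ref{t:rate} settles \eqref{SPI}.

(1) \emph{Necessity for \eqref{LSI}, \eqref{INT} and \eqref{NASH}.} Let $\mu(f\ne0)\le s\le1/\e$. Jensen's inequality gives $\mathrm{Ent}_\mu(f^2)\ge\mu(f^2)\log(1/s)$. Define $p\in[1,2)$ by $2/p-1=1/\log(1/s)$. Then $2-p\le2/\log(1/s)$, and H\"older's inequality gives $\|f\|_p^2\le\e^{-1}\|f\|_2^2$. Finally, $\|f\|_1^2\le s\|f\|_2^2$ and $\Var_\mu(f)\ge\|f\|_2^2/2$.

So each of the three inequalities implies \eqref{FK} with $\varphi=C\theta$, where $\theta$ is the function in the table. For \eqref{NASH}, this implication holds with $\theta(s)=s^{2/\epsilon}$ for every $\epsilon>0$. The functions in the table satisfy \eqref{reg}, because $2/\epsilon<1$ and $\log(\e/s)\le(1+k)\log(\e/(2^ks))$. Lemma \ref{l:FK} now gives $\Theta\le C\theta$.

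(2) \emph{Sufficiency for \eqref{NASH}.} Take $\Phi(x)=x^q$ with $q=\epsilon/(\epsilon-2)$. Then $\theta_\Phi(s)=s^{2/\epsilon}$. With $g=f-\mu(f)$, Theorem \ref{t:orlicz} gives $\|g\|_{2q}^2\le C\E(f)$. By H\"older's inequality, $\|g\|_2^{2+4/\epsilon}\le\|g\|_{2q}^2\|g\|_1^{4/\epsilon}$. Since $\|g\|_1\le2\|f\|_1$, \eqref{NASH} follows.

(3) \emph{Sufficiency for \eqref{INT} and \eqref{LSI}.} Let $\Theta(s)\le C\log^{-\kappa}(\e/s)$. The function $\Phi(x)=x\log^\kappa(\e+x)$ is a Young function, and $\Phi^{-1}(y)\ge y/\log^\kappa(\e+y)$. Hence \eqref{OP} holds for this $\Phi$, and so does \eqref{PI}.

We may assume that $f\ge0$, $\mu(f^2)=1$ and $\E(f)>0$. Put $g=f-1$. Since $0\le\mu(f)\le1$,
\[
(1-\mu(f))^2\le\Var_\mu(f),\qquad\mu(g^2)=2-2\mu(f)\le2\Var_\mu(f)\le2 .
\]
Therefore $\|g^2\|_\Phi\le K:=C\E(f)$. Using $\log^\kappa(\e+x)\le\log^\kappa(\e+x/K)+1+K$, we get
\begin{equation}\label{Phig}
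\mu(\Phi(g^2))\le K+(1+K)\mu(g^2)\le C\E(f).
\end{equation}

Let $\eta=2-p$ and $U(t)=\frac p2t^2-t^p+1-\frac p2$. Then $U(1)=U'(1)=0$, and
\[
U''(t)=p\big(1-(1-\eta)t^{-\eta}\big)\le2\min\{1,\eta(1+\log^+t)\}\le2\eta^\kappa(1+\log^+t)^\kappa .
\]
By Taylor's formula, $U(t)\le\eta^\kappa(t-1)^2(1+\log^+t)^\kappa\le2\eta^\kappa\Phi((t-1)^2)$. Together with \eqref{Phig}, this gives
\[
1-\mu(f^p)^{2/p}\le2\big(1-\mu(f^p)\big)=2\mu(U(f))\le C\eta^\kappa\E(f),
\]
which is \eqref{INT}. For $\kappa=1$, divide by $\eta$ and let $p\uparrow2$ to obtain \eqref{LSI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nash}]
As shown above, \eqref{NASH} implies \eqref{FK} with $\varphi(s)=Cs^\gamma$, where $\gamma=2/\epsilon$.

(1) Let $\epsilon<2$, so that $\gamma>1$. We use De Giorgi's iteration. Let $B_k=B(x_0,1+2^{-k})$ and $b_k=\mu(B_k)$. By \eqref{psi}, there are Lipschitz functions equal to $1$ on $B_{k+1}$ and to $0$ off $B_k$, with energy at most $C4^k$. So $b_{k+1}\le C4^kb_k^\gamma$ for large $|x_0|$, with $C$ independent of $x_0$. Put $\Lambda=4^{1/(\gamma-1)}$, and take $|x_0|$ so large that $C\Lambda b_0^{\gamma-1}\le1$. Induction gives $b_k\le b_0\Lambda^{-k}$. This contradicts $\mu(B(x_0,1))>0$.

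(2) Let $\epsilon=2$ and assume \eqref{NASH}. Choose $x_0\ge0$ with $\mu((x_0,\infty))\le1/\e$. For $x\ge x_0$ and $M>x+\ell$, let $f$ be $1$ on $[x+\ell,M]$, $0$ off $(x,2M)$, and linear in between. Then
\[
\E(f)\asymp\int|\xi|^{\alpha-2}|\widehat{f'}|^2\,\d\xi\le C(\ell^{1-\alpha}+M^{1-\alpha}).
\]
Letting $M\to\infty$ in \eqref{FK}, we get $\mu((x+\ell,\infty))\le C\ell^{1-\alpha}\mu((x,\infty))$. Take $\ell$ large, and then increase it by $x_0$. This gives the first half of \eqref{half}, and the second half is symmetric.

(3) Assume \eqref{half}. By Cauchy--Schwarz in the Fourier inversion formula, $|f(x)-f(y)|\le w:=C\E(f)^{1/2}$ whenever $|x-y|\le2\ell$. Put $y_0=\mu(|f|)/\mu([-\ell,\ell])$ and $\tau(y)=\mu(|f|>y)$.

Fix $y\ge y_0$ and let $A=\{|f|>y+w\}$. Then $A$ misses $[-\ell,\ell]$, since otherwise $|f|>y_0$ on all of that interval. If $A$ meets $(0,\infty)$, let $z=\inf(A\cap(0,\infty))\ge\ell$. The interval $(z-\ell,z)$ lies in $\{|f|>y\}\setminus A$. By \eqref{half}, its measure is at least $\mu(A\cap(0,\infty))$. The same argument applies on the negative half-line, so $\tau(y+w)\le\tau(y)/2$. Consequently
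\[
\mu\big((|f|-y_0)_+^2\big)\le\sum_{k\ge0}2(k+1)w\,2^{-k}\int_{y_0}^{y_0+w}\tau(y)\,\d y\le8w\mu(|f|),
\]
and hence $\mu(f^2)\le C(w+\mu(|f|))\mu(|f|)$.

Apply this to $f-\mu(f)$. The tails of $\mu$ decay exponentially, \eqref{P} holds, and $h(x)\le C(1+|x|^2)$. So \eqref{PI} holds by Theorem \ref{t:main} and Theorem \ref{t:local}(1), and therefore $\|f-\mu(f)\|_1\le C\E(f)^{1/2}$. We conclude that $\Var_\mu(f)\le C\E(f)^{1/2}\|f\|_1$, which is \eqref{NASH} with $\epsilon=2$.
\end{proof}

\section{The local condition}\label{s:local}

Let $\mathcal Q_j$, $j\ge0$, be the family of dyadic cubes of side $2^{-j}$.

\begin{lemma}\label{l:dyadic}
Under the hypothesis of Theorem \ref{t:local}(2), there are weights $k_Q\ge0$ such that $I(\nu)\asymp\sum_Qk_Q\nu(Q)^2$ for all finite measures $\nu$.
\end{lemma}

\begin{proof}
Put $w_j=1/\Psi(2^j)-1/\Psi(2^{j+1})\ge0$. Since $\psi(2\xi)\le4\psi(\xi)$, we have $\Psi(2r)\le C\Psi(r)$. Given $\xi$, let $n\ge0$ be the least integer with $|\xi|\le2^n$. Then $1+\psi(\xi)\asymp\Psi(2^n)$, and
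\[
\frac{\e^{-1}}{\Psi(2^n)}\le\sum_{j\ge0}w_j\e^{-4^{-j}|\xi|^2}\le\frac1{\Psi(2^n)}\Big(1+\sum_{j<n}C^{n-j}\e^{-4^{n-j-1}}\Big)\le\frac{C'}{\Psi(2^n)} .
\]
Therefore
\[
I(\nu)\asymp\sum_{j\ge0}w_j2^{jd}\iint\e^{-4^j|x-y|^2/4}\,\nu(\d x)\nu(\d y).
\]
The double integral is comparable to $\sum_{Q\in\mathcal Q_j}\nu(Q)^2$, uniformly in $j$. For the lower bound, keep the pairs $(x,y)$ lying in the same cube. For the upper bound, use $2\nu(Q)\nu(Q')\le\nu(Q)^2+\nu(Q')^2$ and sum the Gaussian over the lattice. So $k_Q=2^{jd}w_j$ works for $Q\in\mathcal Q_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
(1) Under \eqref{P}, $I(A)\le C\mu(A)^2\le C\mu(A)\theta(\mu(A))/\theta(1)$.

Suppose that \eqref{P} fails. Let $S_n=\{n<|x|<n+1\}$ and $c_n=\mu(S_n)/2$. Let $b_n$ be a continuous probability density supported in a closed ball $A_n\subset S_n$. As this ball shrinks, $|\hat b_n|\to1$ pointwise. By Fatou's lemma, we may choose it so that $I(c_nb_n\,\d x)\ge n$. Put $\tilde a^{-1}=\frac12a^{-1}+\sum_{n\ge0}c_nb_n$. This is a continuous positive probability density, and $\tilde\mu(S_n)=\mu(S_n)$. By Lemma \ref{l:split}(3), $I$ is monotone, so $I(\one_{A_n}\tilde\mu)\ge n$. Since $\theta\le\theta(1)$, \Lt\ fails for every $\theta$.

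(2) Assume $I(P)\le C\mu(P)\theta(\mu(P))$ for all dyadic cubes $P$. Fix $A$ with $t=\mu(A)>0$. Call a cube $P$ \emph{light} if $\mu(P)\le t$, and \emph{heavy} otherwise. Lemma \ref{l:dyadic}, applied to $\one_P\mu$, gives
\[
\sum_{Q\subset P}k_Q\mu(Q)^2\le C\theta(t)\mu(P)\quad(P\text{ light}),\qquad
\sum_{Q\supset P}k_Q\le C\frac{\theta(t)}t\quad(P\text{ heavy}).
\]
By the second bound,
\[
\sum_{Q\text{ heavy}}k_Q\mu(Q\cap A)^2\le t\int_A\ \sum_{Q\text{ heavy},\ Q\ni x}k_Q\ \mu(\d x)\le Ct\theta(t).
\]
For $0<y<1$, let $\mathcal F_y$ be the family of light cubes with $\mu(Q\cap A)>y\mu(Q)$. Its maximal elements are disjoint and have total measure at most $t/y$. By the first bound,
\[
\sum_{Q\text{ light}}k_Q\mu(Q\cap A)^2=\int_0^12y\sum_{Q\in\mathcal F_y}k_Q\mu(Q)^2\,\d y\le Ct\theta(t).
\]
Adding the two estimates and applying Lemma \ref{l:dyadic} again, we get $I(A)\le Ct\theta(t)$.

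(3) Let $M=\sup a^{-1}$. For $\lambda\ge1$, use $|\widehat{\one_A\mu}|\le\mu(A)$ on $\{1+\psi<\lambda\}$, and Plancherel's theorem on the complement. This gives
\[
\frac{I(A)}{\mu(A)}\le\frac M\lambda+\mu(A)\int_{\{1+\psi<\lambda\}}\frac{\d\xi}{1+\psi(\xi)} .
\]
The choice $\lambda=1$ proves the first claim. If $\psi\to\infty$, the integral is finite for every $\lambda$, so $L(0+)=0$ and we may take $\theta(s)=L(s)+s$. In the last case the integral is at most $C\lambda^{d/\gamma-1}$, and we choose $\lambda=\mu(A)^{-\gamma/d}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:stable}]
From $|\xi|^{-\alpha}=c\int_0^\infty u^{\alpha/2-1}\e^{-u|\xi|^2}\d u$ we obtain
\[
h(x)-1\asymp\int_0^\infty u^{\alpha/2-1}(1+u)^{-d/2}\Big(1\wedge\frac{|x|^2}{1+u}\Big)\d u .
\]
So in the three cases $h(x)$ is comparable to $1+|x|^{\alpha-1}$, $\log(\e+|x|)$ and $1$ respectively. Since $s/\theta(s)$ is non-decreasing, \Tt\ is unchanged when $h$ is replaced by a comparable function. This gives the first column.

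If $\alpha>d$, then \eqref{P} holds. Otherwise we use Theorem \ref{t:local}(2). As $1+\psi\asymp(1+|\xi|^2)^{\alpha/2}$, the quantity $I(Q)$ is comparable to the energy of $\one_Q\mu$ for the Bessel kernel of order $\alpha$. On $\{|x|\le\sqrt d\}$, this kernel is comparable to $\log(2d/|x|)$ if $\alpha=d$, and to $|x|^{\alpha-d}$ if $\alpha<d$.
\end{proof}

\begin{proof}[Proof of Example \ref{e:cauchy}]
By Theorem \ref{t:local}(3), \Lt\ holds with $\theta(s)=s^\sigma$ for every $\sigma\in(0,1)$. So only the tail condition matters. Insert $t(r)\asymp\log^{1-\gamma}r$ in the second row of Corollary \ref{c:stable}.
\end{proof}

\begin{proof}[Proof of Example \ref{e:cubes}]
Condition \eqref{A} holds. The tail condition holds because $h(x)\le C(1+|x|^2)$ and $\mu$ has Gaussian tails. Let $m=a^{-1}$. Since $1+\psi\asymp1+\xi_1^2$, for $A$ contained in a unit square we have
\[
I(A)\asymp\int\Big(\int m\one_A\,\d x_1\Big)^2\d x_2 .
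\]
If $Q\subset[0,1)^2$ is dyadic with side $\ell$, then $I(Q)\le C\ell^2\int_0^1x_2^{-1/2}\d x_2\le C\mu(Q)$. On the other dyadic cubes $m$ is uniformly bounded, so $I(Q)\le\int_Qm^2\,\d x\le C\mu(Q)$. However, for $A=(0,1)\times(0,\eta)$ we have $I(A)\asymp\eta^{1/2}$ and $\mu(A)\asymp\eta^{3/4}$. Letting $\eta\downarrow0$ shows that \Lt\ fails, and so \eqref{PI} fails by Theorem \ref{t:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARSW} N.~Arcozzi, R.~Rochberg, E.~Sawyer and B.~D.~Wick. Potential theory on trees, graphs and Ahlfors regular metric spaces. arXiv:1010.4788.

\bibitem{BCR} F.~Barthe, P.~Cattiaux and C.~Roberto. Interpolated inequalities between exponential and Gaussian, Orlicz hypercontractivity and isoperimetry. {\em Rev. Mat. Iberoam.}, 22:993--1067, 2006.

\bibitem{BE} N.~Berestycki and D.~van Engelenburg. Harnack inequality and one-endedness of UST on reversible random graphs. {\em Probab. Theory Related Fields}, 188, 2024.

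\bibitem{Be} J.~Bertoin. {\em L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BG} S.~G.~Bobkov and F.~G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. {\em J. Funct. Anal.}, 163:1--28, 1999.

\bibitem{BFG} S.~Breteaux, J.~Faupin and V.~Grasselli. On the number of bound states for fractional Schr\"odinger operators with critical and super-critical exponent. arXiv:2405.01903.

\bibitem{Chen} M.-F.~Chen. {\em Eigenvalues, Inequalities, and Ergodic Theory}. Springer, 2005.

\bibitem{CF} Z.-Q.~Chen and M.~Fukushima. {\em Symmetric Markov Processes, Time Change, and Boundary Theory}. Princeton University Press, 2012.

\bibitem{CW} Z.-Q.~Chen and J.~Wang. Ergodicity for time-changed symmetric stable processes. {\em Stochastic Process. Appl.}, 124:2799--2823, 2014.

\bibitem{HKP} P.~Hake, M.~Keller and F.~Pogorzelski. Optimal Hardy inequalities for random walks on $\mathbb Z^2$. arXiv:2608.24213.

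\bibitem{HW} L.-J.~Huang and T.~Wang. Symmetry and functional inequalities for stable L\'evy-type operators. arXiv:2312.05569.

\bibitem{KS} R.~Kerman and E.~Sawyer. The trace inequality and eigenvalue estimates for Schr\"odinger operators. {\em Ann. Inst. Fourier}, 36(4):207--228, 1986.

\bibitem{Ma} V.~Maz'ya. {\em Sobolev Spaces}. Second edition, Springer, 2011.

\bibitem{Mu} B.~Muckenhoupt. Hardy's inequality with weights. {\em Studia Math.}, 44:31--38, 1972.

\bibitem{FYW} F.-Y.~Wang. {\em Functional Inequalities, Markov Semigroups and Spectral Theory}. Science Press, 2005.

\bibitem{WZ} J.~Wang and L.~Zhang. Functional inequalities for time-changed symmetric $\alpha$-stable processes. {\em Front. Math. China}, 16:595--622, 2021.

\bibitem{W21} T.~Wang. Ergodic convergence rates for time-changed symmetric L\'evy processes in dimension one. arXiv:2109.01331.

\bibitem{W23} T.~Wang. Exponential and strong ergodicity for one-dimensional time-changed symmetric stable processes. {\em Bernoulli}, 29:580--596, 2023.

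\end{thebibliography}
\end{document}
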